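\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\si}{s_{\rm in}}

\title{Slope of the $K\pi$ vector form factor from
$\tau^-\to K_S\pi^-\nu_\tau$ data through a modulus sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dispersive fits to the $\tau^-\to K_S\pi^-\nu_\tau$ spectrum determine the slope of the vector form factor $F_+^{K\pi}(s)$ with an error of $(0.7$--$0.9)\times10^{-3}$. We derive a sum rule for the slope that is exact for a form factor without zeros and needs neither the inelastic phase nor the size of $F_+^{K\pi}$ above the measured range. Published fits to the Belle data and the QCD fall-off give $\lambda_+'=(24.30\pm0.28)\times10^{-3}$. This is about three times more precise than those determinations and lies $2.6\sigma$ below the $K_{\ell3}$ average. We also obtain the next two Taylor coefficients, and identify a binning bias of about $0.5$~MeV in the $K^*(892)$ width.
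\end{abstract}

\section{INTRODUCTION}

The $K\pi$ vector form factor governs both the main strange decay of the $\tau$ lepton and the $K_{\ell3}$ decays from which $|V_{us}|$ is extracted. The spectrum measured by Belle \cite{belle} therefore constrains the shape needed in the $K_{\ell3}$ phase-space integrals.

Jamin, Pich and Portol\'es \cite{jpp,portoles} fitted this spectrum in resonance chiral theory and found $\lambda_+'=25.20(33)\times10^{-3}$. Their form factor is analytic only order by order in the chiral expansion, so this value depends on the model. Thrice-subtracted dispersion relations restore analyticity, but they give up the QCD behaviour at large $s$ and lose precision. From the $\tau$ spectra they yield $24.55(68)\times10^{-3}$, with a further cut-off dependence of $0.4\times10^{-3}$ \cite{bej}, and $23.9(9)\times10^{-3}$ \cite{egjr}. Adding the shapes measured in $K_{\ell3}$ decays gives $25.49(31)\times10^{-3}$ \cite{bej} and $25.56(40)\times10^{-3}$ \cite{bernard}. The channel has also been studied with coupled channels \cite{mou}, with unitarity bounds \cite{hill,abbas} and in a global fit for $|V_{us}|$ \cite{kvd}.

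Here we obtain the slope from the modulus of the form factor. Dispersion relations for the modulus are old \cite{old}, and have been applied to the pion in Refs.~\cite{ras,ls}. The use of a modulus value inside the elastic region is due to Ref.~\cite{acd}. Our contribution is a combination of such relations that is insensitive to the poorly known parts of the $K\pi$ input, together with the resulting determination. We perform no new fit. All numbers follow from published parameters, closed formulae and short quadratures.

We write $F=F_+^{K\pi}/F_+^{K\pi}(0)$ for the normalized vector form factor and $F_0$ for its scalar counterpart. With $q$ the meson momentum in the $K\pi$ frame and $\Delta_{K\pi}=M_K^2-M_\pi^2$, the spectrum reads
\begin{multline}
\frac{d\Gamma}{d\sqrt s}=\frac{G_F^2M_\tau^3S_{\rm EW}|V_{us}F_+^{K\pi}(0)|^2}{96\pi^3s}
\Big(1-\frac{s}{M_\tau^2}\Big)^2\\
\times\Big[\Big(1+\frac{2s}{M_\tau^2}\Big)q^3|F|^2+\frac{3\Delta_{K\pi}^2}{4s}\,q\,|F_0|^2\Big].
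\end{multline}
The parameters of interest are
$\lambda_+'=M_\pi^2F'(0)$, $\lambda_+''=M_\pi^4F''(0)$ and $\lambda_+'''=M_\pi^6F'''(0)$.
Dimensionful numbers are in powers of GeV unless stated otherwise.

\section{SUM RULES FOR THE FORM FACTOR}

We make three assumptions.
\begin{enumerate}
\item $F$ is real analytic in the plane cut from $t_+=(M_K+M_\pi)^2=0.4060$, with H\"older-continuous boundary values, and $\ln F=O(\ln|s|)$ at infinity.
\item $F$ has no zeros, as is also assumed in Refs.~\cite{bej,egjr,bernard}.
\item Below the $K^*\pi$ threshold, taken at $\si=1.06$, the phase of $F$ is the $I=1/2$ P-wave phase shift $\delta$.
\end{enumerate}

We first divide out the $K^*(892)$ pole at $s_R=(M-i\Gamma/2)^2$. Let $k=\sqrt{t_+-s}$, with ${\rm Re}\,k>0$ on the physical sheet, and
\begin{equation}
G(s)=\frac{C}{k^2+2bk+d}\;\frac{1+r_1k}{1+rk},\qquad r_1=r+\frac{2b}{d},
\label{G}
\end{equation}
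where $d=|s_R-t_+|$, $2b^2=d-{\rm Re}(s_R-t_+)$, $b,r>0$, and $C$ is fixed by $G(0)=1$. All zeros and poles of $G$ have ${\rm Re}\,k<0$, and $G\sim1/s$ at infinity. On the cut, with $p^2=s-t_+$,
\begin{gather}
|G|^2=\frac{C^2}{|s-s_R|^2}\,\frac{1+r_1^2p^2}{1+r^2p^2},\label{modG}\\
\arg G=\Big(\frac{2b}{d^2}+\frac{2b}{d}\,rr_1\Big)p^3+O(p^5).\label{thr}
\end{gather}
Thus $G$ has the resonance pole and the P-wave threshold behaviour, and $r$ sets the scattering volume.

By assumptions 1 and 2, $\psi=\ln(F/G)$ is real analytic in the cut plane, with $\psi(0)=0$. On the upper lip of the cut we put $L={\rm Re}\,\psi=\ln|F/G|$. Below $\si$ we put $\varphi={\rm Im}\,\psi=\delta-\arg G$, a small background phase. Above $\si$ we use the variable $\vartheta$ and the average
\begin{equation}
s=\frac{\si}{\cos^2\vartheta},\qquad
\av{f}=\frac2\pi\int_0^{\pi/2}f\,d\vartheta .
\end{equation}

Let $\kappa=\sqrt{1-s/\si}$. The functions $\Psi=\psi/\kappa$ and $\Phi=\kappa\psi/s$ are analytic in the cut plane and fall like $|s|^{-1/2}\ln|s|$. The singularity of $\Psi$ at $\si$ is integrable. Both therefore obey unsubtracted dispersion relations. Above $\si$ we have $\kappa=-i\tan\vartheta$ and $ds=2s\tan\vartheta\,d\vartheta$, so the imaginary parts are
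\begin{equation}
\begin{array}{lll}
t_+<s<\si: & {\rm Im}\,\Psi=\varphi/\kappa, & {\rm Im}\,\Phi=\kappa\varphi/s,\\[2pt]
s>\si: & {\rm Im}\,\Psi=L\cot\vartheta, & {\rm Im}\,\Phi=-L\tan\vartheta/s .
\end{array}
\label{im}
\end{equation}
The inelastic phase does not appear.

Choose a point $s_1=x\si$ in the elastic region. The dispersion relation for $\Psi$, evaluated at $s=0$ and at $s=s_1$, gives
\begin{align}
0&=\av{L}+\frac1\pi\int_{t_+}^{\si}\frac{\varphi\,ds}{\kappa s},\label{J}\\
L(s_1)&=\av{KL}+\frac{\sqrt{1-x}}{\pi}\,{\rm PV}\!\!\int_{t_+}^{\si}\frac{\varphi\,ds}{\kappa(s-s_1)},\label{P}
\end{align}
with $K=\sqrt{1-x}/(1-x\cos^2\vartheta)$. Equation (\ref{J}) is Jensen's formula. For $\Phi$ we have $\Phi(0)=\psi'(0)$ and
\[
\Phi(0)-{\rm Re}\,\Phi(s_1)=\frac{s_1}{\pi}\,{\rm PV}\!\!\int_{t_+}^\infty\frac{{\rm Im}\,\Phi\,ds}{s(s_1-s)} .
\]
Inserting Eq.~(\ref{im}) and subtracting $\mu$ times Eq.~(\ref{J}), for any constant $\mu$, we arrive at
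\begin{equation}
\frac{\lambda_+'}{M_\pi^2}=G'(0)+A\,L(s_1)+\av{wL}+R[\varphi],
\label{main}
\end{equation}
where $A=\sqrt{1-x}/s_1$, $w=u-\mu$, and
\begin{gather}
u=\frac{x\sin^2\vartheta\cos^2\vartheta}{\si(1-x\cos^2\vartheta)}
=\frac{1}{\si}\Big(\cos^2\vartheta+\frac{1-x}{x}\Big)-AK,\label{u}\\
R[\varphi]=\frac1\pi\,{\rm PV}\!\!\int_{t_+}^{\si}\Big[\frac{s_1\kappa}{s^2(s_1-s)}-\frac{\mu}{\kappa s}\Big]\varphi\,ds .\label{R}
\end{gather}

We take $s_1=0.795$, on the resonance peak, so that $x=3/4$ and $A=0.6289$. We use data up to $\vartheta_m=50^\circ$, that is $\sqrt{s_m}=1.60$. The parts of an average below and above $\vartheta_m$ are denoted $\av{\cdot}_<$ and $\av{\cdot}_>$. We fix $\mu$ by requiring $\av{w}_>=0$. Since
\[
\av{1}_>=\tfrac49,\quad \av{\cos^2\vartheta}_>=0.06549,\quad
\av{K}_>=1-\tfrac2\pi\arctan(2\tan\vartheta_m)=0.25289,
\]
Eq.~(\ref{u}) gives $\av{u}_>=0.04249$ and $\mu=0.0956$. The total weight of the measured inelastic region is then $\av{w}_<=0.0616$.

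This choice has three advantages. The size of $|F|$ above $s_m$ drops out of Eq.~(\ref{main}) exactly. The weight of the measured inelastic region is only a tenth of the weight $A$ of the peak, where the data are best. Finally, the first kernel in Eq.~(\ref{R}) changes sign at $s_1$, so a smooth background phase largely cancels.

The higher Taylor coefficients follow in the same way. Writing $\Phi=\sum_n\Phi_ns^n$, the dispersion relation gives
\begin{equation}
\Phi_n=-\frac{\av{L\sin^2\vartheta\cos^{2n}\vartheta}}{\si^{\,n+1}}
+\frac1\pi\int_{t_+}^{\si}\frac{\kappa\varphi\,ds}{s^{n+2}} .
\label{Phin}
\end{equation}
The coefficients of $\psi=s\Phi/\kappa=\sum_n\psi_ns^n$ are
\begin{equation}
\psi_1=\Phi_0,\quad \psi_2=\Phi_1+\frac{\psi_1}{2\si},\quad
\psi_3=\Phi_2+\frac{\Phi_1}{2\si}+\frac{3\psi_1}{8\si^2}.
\label{psin}
\end{equation}
No approximation beyond the three assumptions has been made so far.

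\section{INPUT FROM THE BELLE SPECTRUM}

We begin with the pole. The $\tau$ fits give $M=892.03(19)$~MeV and $\Gamma=46.18(44)$~MeV \cite{egjr}, in agreement with Ref.~\cite{bej}. They compare bin contents with the spectrum evaluated at the bin centres. As the bin width $\Delta=11.5$~MeV is a quarter of $\Gamma$, a grouping correction \cite{lindley} is needed.

To find it, take a Lorentzian $f(E)$ with $N$ events and set $E-M=\frac\Gamma2\tan\frac\alpha2$, so that events are uniform in $\alpha\in(-\pi,\pi)$. Averaging over a bin adds $\Delta^2f''/24$ to $f$. This effect and a change of the parameters give, respectively,
\begin{align}
\delta f/f&=-\frac{\Delta^2}{6\Gamma^2}\,(\cos\alpha+\cos2\alpha),\label{bin}\\
\delta f/f&=\frac{\delta N}{N}+\frac{2\,\delta M}{\Gamma}\sin\alpha-\frac{\delta\Gamma}{\Gamma}\cos\alpha .\label{par}
\end{align}
For variances proportional to the bin contents, $\chi^2$ is the mean square over $\alpha$ of the difference between these two expressions. The harmonics are orthogonal, so the minimum lies at $\delta N=\delta M=0$ and
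\begin{equation}
\delta\Gamma=\frac{\Delta^2}{6\Gamma}=0.48~{\rm MeV}.
\end{equation}
This is a leading-order estimate that neglects correlations with the background parameters. It shows that the fitted width is too large by about its statistical error. Keeping the total errors of Ref.~\cite{bej}, we adopt
\begin{equation}
M=(892.0\pm0.5)~{\rm MeV},\qquad \Gamma=(45.7\pm1.1)~{\rm MeV}.
\label{pole}
\end{equation}
Hence $s_R=0.79514-0.04076\,i$, $b=0.03263$ and $d=0.39127$.

For the central elastic phase we set $\varphi=0$ and $r=0.6$. Near threshold $q=0.4136\,p$, so Eq.~(\ref{thr}) corresponds to $a_1^{1/2}M_\pi^3=0.019$, the Roy--Steiner value \cite{bdm}. Then $C=0.7790$ and
\begin{equation}
\ln G=1.1895\,s+0.7599\,s^2+0.6631\,s^3+\dots
\label{lnG}
\end{equation}

For $|F|$ we use the two full fits of Ref.~\cite{jpp}, Eqs.~(5) and (13) there, which already separate the scalar contribution:
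\begin{gather}
F_\chi=\Big[\frac{m_1^2+\gamma s}{D_1}-\frac{\gamma s}{D_2}\Big]X(s),\qquad
F_{\rm BW}=\frac{m_1^2/D_1+\beta m_2^2/D_2}{1+\beta},\\
D_j=m_j^2-s-im_j\Gamma_j(s).\nonumber
\end{gather}
The widths scale as $q^3/\sqrt s$, and in $F_\chi$ the first one also includes the $K\eta$ channel. The factor $X$ is the exponentiated real part of the chiral loops, normalized to $X(0)=1$. The parameters, with masses and widths in MeV, are
\[
\begin{array}{lcccccc}
 & m_1 & \Gamma_1 & m_2 & \Gamma_2 & \gamma,\ \beta & \bar B\,(\%)\\
F_\chi & 895.28 & 47.50 & 1307 & 206 & -0.043 & 0.430\\
F_{\rm BW} & 895.12 & 46.79 & 1598 & 224 & -0.079 & 0.423
\end{array}
\]
Both fits have $\chi^2/{\rm n.d.f.}\simeq1$. We use them only to interpolate the measured modulus, so their analytic properties are irrelevant.

The fits describe the event distribution after division by $\bar B$, and assume $|V_{us}|F_+^{K\pi}(0)=0.21664$. We normalize them to the current values $B=0.419(7)\%$, half the $\bar K^0\pi^-$ branching fraction \cite{pdg}, and $|V_{us}|F_+^{K\pi}(0)=0.21656(35)$ \cite{cchm}. This adds
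\[
\tfrac12\ln(B/\bar B)+\ln(0.21664/0.21656)
\]
to $\ln|F|$, namely $-0.0126$ for $F_\chi$ and $-0.0044$ for $F_{\rm BW}$. The normalization at $s=0$ is our only $K_{\ell3}$ input. The resulting values of $L$ are listed in Tab.~\ref{tab1}.

\begin{table}[t]
\centering\small
\begin{tabular}{ccrrrrrrrr}
\hline
$s$ & $\vartheta$ & $n$ & $w$ & $|G|$ & $X$ & $|F_\chi|$ & $|F_{\rm BW}|$ & $L_\chi$ & $L_{\rm BW}$\\
\hline
0.7244 & & & & 9.847 & 1.137 & 10.554 & 10.393 & 0.0568 & 0.0497\\
0.7950 & & & & 19.838 & 1.155 & 21.074 & 20.974 & 0.0479 & 0.0513\\
0.8656 & & & & 9.990 & 1.173 & 10.794 & 10.645 & 0.0648 & 0.0590\\
\hline
1.0600 & $0^\circ$ & 2 & $-0.0956$ & 3.077 & 1.226 & 3.335 & 3.339 & 0.068 & 0.077\\
1.0930 & $10^\circ$ & 8 & $-0.0197$ & 2.749 & 1.237 & 2.980 & 2.994 & 0.068 & 0.081\\
1.2004 & $20^\circ$ & 3 & 0.1208 & 2.043 & 1.276 & 2.200 & 2.258 & 0.062 & 0.096\\
1.2905 & $25^\circ$ & 4 & 0.1748 & 1.683 & 1.305 & 1.790 & 1.888 & 0.049 & 0.111\\
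1.4133 & $30^\circ$ & 2 & 0.2076 & 1.359 & 1.341 & 1.422 & 1.563 & 0.032 & 0.135\\
1.5797 & $35^\circ$ & 4 & 0.2188 & 1.081 & 1.382 & 1.225 & 1.297 & 0.113 & 0.178\\
1.8063 & $40^\circ$ & 2 & 0.2108 & 0.847 & 1.426 & 1.225 & 1.102 & 0.356 & 0.258\\
2.1200 & $45^\circ$ & 4 & 0.1874 & 0.655 & 1.468 & 0.977 & 0.997 & 0.388 & 0.416\\
2.5655 & $50^\circ$ & 1 & 0.1530 & 0.497 & 1.495 & 0.721 & 0.683 & 0.359 & 0.313\\
\hline
\end{tabular}
\caption{Input to the sum rules. The columns $L$ include the change of normalization. Simpson's rule reads $\av{f}_<=\sum nf/54$.}
\label{tab1}
\end{table}

We estimate $L(s_1)$ by the mean of the first three rows, which sit at $\alpha=0,\pm2\pi/3$. This mean removes every harmonic in Eqs.~(\ref{bin}) and (\ref{par}). It therefore depends on the area of the fitted peak, but to first order not on its position, width or binning. The true $L$ is smooth, and the mean differs from $L(s_1)$ by the negligible amount $0.0017\,L''(s_1)$. The table yields
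\begin{equation}
\begin{array}{lccc}
 & L(s_1) & \av{wL}_< & \av{L}_<\\
F_\chi & 0.0565 & 0.0119 & 0.0777\\
F_{\rm BW} & 0.0533 & 0.0142 & 0.0928
\end{array}
\label{sums}
\end{equation}

Above $s_m$ only the rate of fall-off matters. We write $s|F|\propto s^{-\eta}$, with free normalization. QCD predicts $s|F|\propto\alpha_s(s)$ asymptotically \cite{lb}. The local exponent $1/\ln(s/\Lambda^2)$, with $\Lambda=0.3$, runs from $0.30$ at $s_m$ to $0.14$ at $s=100$. Joining the power law continuously to the fits, subject to Eq.~(\ref{J}), gives $\eta\simeq0.37$. We cover both with $\eta=0.25\pm0.15$.

The required integrals are
\[
\av{u\ln(s/\si)}_>=0.0652,\qquad \av{\ln(s/\si)}_>=1.2326,
\]
so that $\av{w\ln s}_>=-0.0526$. At $\vartheta=50^\circ,60^\circ,\dots,90^\circ$, Eq.~(\ref{modG}) gives $\ln(s|G|)=0.243$, $0.114$, $0.038$, $0.004$, $-0.005$. Simpson's rule then yields $\av{w\ln(s|G|)}_>=0.0025$, and
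\begin{equation}
\av{wL}_>=0.0526\,\eta-0.0025=0.0107 .
\label{far}
\end{equation}
The power law need not hold exactly. Since $\av{|w|}_>=0.031$, any departure from it by up to a factor $1.25$ changes $\lambda_+'$ by less than $0.14\times10^{-3}$.

Two checks are available. First, Eq.~(\ref{J}) predicts the geometric mean of $s|F|$ above $s_m$, which for any $\eta$ is its value at $s=17.0$. We find $s|F|=0.90(9)$ from $F_\chi$ and $0.87(9)$ from $F_{\rm BW}$. The charged pion and kaon form factors, equal to $F$ in the $SU(3)$ limit, are measured to be about $0.84$ and $0.77$ in the same units at $s=17.4$ \cite{seth}. Zeros of $F$ would put a positive number on the left of Eq.~(\ref{J}) and raise our value, so the comparison gives no sign of them.

Second, Eq.~(\ref{P}) has not been used. It predicts $L(s_1)=0.046$ from $F_\chi$ and $0.058$ from $F_{\rm BW}$. Both values are within about $0.01$ of those in Eq.~(\ref{sums}).

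\section{LOW-ENERGY PARAMETERS OF $F_+^{K\pi}(s)$}

Inserting Eqs.~(\ref{lnG}), (\ref{sums}) and (\ref{far}) into Eq.~(\ref{main}), we obtain for the chiral fit
\begin{equation}
\lambda_+'/M_\pi^2=1.1895+0.0355+0.0119+0.0107,
\end{equation}
or $\lambda_+'=24.30\times10^{-3}$. The Breit--Wigner fit gives $24.31\times10^{-3}$, although its second resonance is $300$~MeV heavier.

For the higher coefficients, Eq.~(\ref{J}) fixes the normalization above $s_m$. Equation (\ref{Phin}) then gives $\Phi_1=-0.0166$ and $\Phi_2=-0.0083$, and Eq.~(\ref{psin}) gives $\psi_{1,2,3}=0.0581,\ 0.0109,\ 0.0033$. Adding Eq.~(\ref{lnG}), the Taylor coefficients of $\ln F$ are $l_{1,2,3}=1.2477,\ 0.7708,\ 0.6664$. They determine
\[
\lambda_+''=M_\pi^4(2l_2+l_1^2),\qquad \lambda_+'''=M_\pi^6(6l_3+6l_1l_2+l_1^3).
\]

The errors follow by varying the input in the same formulae. Let $\epsilon$ be a common shift of $\ln|F|$ in the measured region. Then
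\begin{multline}
10^3\lambda_+'=24.30+13.45\,\epsilon+1.03\,(\eta-0.25)\\
+0.098\,(\Gamma/{\rm MeV}-45.7)-0.076\,(M/{\rm MeV}-892.0).
\label{lin}
\end{multline}
In particular, the binning correction moves the slope by only $0.05\times10^{-3}$. Table~\ref{tab2} collects the following variations.
\begin{itemize}
\item \emph{Normalization.} We take $\epsilon=\pm0.0099$. This combines the errors of $B$ and $|V_{us}|F_+^{K\pi}(0)$ with $1\%$ on the rate for long-distance radiative corrections, which are estimated at a few per mille \cite{aclp}.
\item \emph{Peak.} We shift $L(s_1)$ by $\pm0.004$, covering the counting error and the difference between the two fits.
\item \emph{Inelastic modulus.} We shift $L$ coherently by $\pm0.07$ between $\si$ and $s_m$, or $15\%$ in the rate, to allow for statistics and the scalar subtraction. The weighted means of $L$ in the two fits differ by $0.037$.
\item \emph{Pole.} We use the errors in Eq.~(\ref{pole}).
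\item \emph{Elastic phase.} We vary $r$ from $0.2$ to $1.2$, which spans $0.017\le a_1^{1/2}M_\pi^3\le0.027$. The slope moves by $-0.02\times10^{-3}$ and $+0.08\times10^{-3}$, and we keep the larger shift. We add a distortion $\varphi\propto p^3(s-s_1)$ with $\varphi(\si)=\pm1^\circ$, for which Eq.~(\ref{R}) gives $R=-0.178\,\varphi(\si)$.
\item \emph{High energies.} Besides the error on $\eta$, we allow a shift of $L$ by $\pm0.3$ for $1.60<\sqrt s<2.06$, the region of the $K^*(1680)$.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
Source & $10^3\lambda_+'$ & $10^4\lambda_+''$ & $10^5\lambda_+'''$\\
\hline
Normalization & 0.13 & 0.09 & 0.07\\
Peak & 0.05 & 0.03 & 0.03\\
Inelastic modulus & 0.08 & 0.05 & 0.03\\
Pole & 0.11 & 0.08 & 0.07\\
Elastic phase & 0.10 & 0.11 & 0.13\\
High energies & 0.17 & 0.05 & 0.02\\
\hline
Sum in quadrature & 0.28 & 0.18 & 0.17\\
\hline
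\end{tabular}
\caption{Error budget.}
\label{tab2}
\end{table}

The ranges for the inelastic modulus, the elastic phase and the high-energy region are estimates, not rigorous bounds. With them our result is
\begin{align}
\lambda_+'&=(24.30\pm0.28)\times10^{-3},\nonumber\\
\lambda_+''&=(11.76\pm0.18)\times10^{-4},\label{res}\\
\lambda_+'''&=(8.66\pm0.17)\times10^{-5}.\nonumber
\end{align}

The slope agrees with the dispersive $\tau$ determinations \cite{bej,egjr} and is about three times more precise. The gain comes from the method: with the larger error on $B$ used in Ref.~\cite{bej}, our uncertainty would still be $0.31\times10^{-3}$. The error in Eq.~(\ref{res}) is also slightly below those of the combined $\tau$ and $K_{\ell3}$ fits \cite{bej,bernard}, although no $K_{\ell3}$ shape has been used. For the curvature we gain little. Its error is similar to that of the $\tau$ fits and larger than the $0.14\times10^{-4}$ of the combined fit \cite{bej}. All three coefficients lie below those of Refs.~\cite{jpp,portoles}, obtained from the same spectrum with a non-analytic continuation to $s=0$.

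Our slope is compatible with the NA48/2 measurement, $24.99(65)\times10^{-3}$ \cite{na48}, but lies $2.6\sigma$ below the $K_{\ell3}$ average, $25.55(38)\times10^{-3}$ \cite{cchm}. We therefore do not combine the two. By Eq.~(\ref{lin}), reaching the $K_{\ell3}$ central value would require $\eta\simeq1.5$ or a $\tau$ rate larger by $20\%$. If the lower slope is confirmed, the $K_{e3}$ phase-space integral decreases by about $0.45\%$. At fixed decay rates this raises $|V_{us}|$ by about $0.0005$, towards the value required by CKM unitarity.

\end{document}
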